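\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{colonequals}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\embolden}[1]{\textbf{#1}}

\begin{document}
\title{Independent Sets of Random Trees\\ and of All Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $x_{k}(G)$ for the number of $k$-element independent sets of a graph $G$. Heilman proved that a uniformly random labelled tree on $n$ vertices satisfies $x_{0}<x_{1}<\cdots<x_{\lfloor(.26543)n\rfloor}$, apart from an event of exponentially small probability. We give a short, self-contained proof of a stronger statement: for each $\kappa<3/11=.2727\ldots$, the independent set sequence of \emph{every} forest on $n$ vertices increases strictly up to index $\kappa n-O(1)$. The proof is one induction, whose step deletes two vertices. It uses no probability estimates, no enumeration of trees and no numerical computation.
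\end{abstract}
\maketitle

\section{Introduction}\label{secintro}

All graphs in this paper are finite and simple. A set of vertices of a graph $G$ is \textbf{independent} if it contains no edge of $G$. For an integer $k$, we write $x_{k}(G)$ for the number of independent sets with exactly $k$ elements, so that $x_{0}(G)=1$ and $x_{k}(G)=0$ when $k<0$. The numbers $x_{0}(G),x_{1}(G),\ldots$ form the \textbf{independent set sequence} of $G$. Our concern is how long this sequence keeps increasing when $G$ is a tree. Interest in its shape goes back to the following problem.

\begin{question}[{\cite{alavi87}}]\label{q1}
If $G$ is a tree or a forest, must its independent set sequence be unimodal, that is, first nondecreasing and then nonincreasing?
\end{question}

Levit and Mandrescu \cite{levit07} showed that the final third of the nonzero terms is nonincreasing. Heilman treated the other end of the sequence for a \textbf{random tree}, meaning a uniform sample from the $n^{n-2}$ labelled trees on $n\geq2$ vertices.

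\begin{theorem}[\embolden{Random Trees}, {\cite{heilman20}}]\label{randomthm}
For some constant $c>0$ and all $n\geq2$, the inequalities
\begin{equation}\label{goal}
x_{0}(T)<x_{1}(T)<\cdots<x_{\lfloor(.26543)n\rfloor}(T)
\end{equation}
hold for a random tree $T$ on $n$ vertices with probability at least $1-e^{-cn}$.
\end{theorem}

The proof in \cite{heilman20} combines a change of measure to a planted model, the matrix-tree theorem, a lower bound on $x_{k}$ due to Wingard, a concentration inequality proved in a separate paper, and a numerical check. Basit and Galvin \cite{basit21} showed that the sequence of a random tree is nondecreasing up to $.280n$, with probability tending to one. They also use the matrix-tree theorem and Wingard's bound, followed by coefficient asymptotics and a computer verification.

For arbitrary forests, the following bound of Fang, Lu, Nevo, Yao and Zheng has an elementary proof. It stops short of \eqref{goal}.

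\begin{theorem}[{\cite{fang26}}]\label{quarterthm}
Every forest $F$ on $n$ vertices satisfies $x_{0}(F)\leq\cdots\leq x_{\lceil n/4\rceil}(F)$.
\end{theorem}

The same paper answers Question \ref{q1} affirmatively for all large forests. Computer-assisted proofs for all forests have since been given by Zhang and Li and by Li, Vallier and Zhang; see \cite{li26}. Unimodality alone does not locate the peak of the sequence, so it does not imply Theorem \ref{randomthm}.

\subsection{Our Contribution}

We derive Theorem \ref{randomthm} from a deterministic statement.

\begin{theorem}[\embolden{Main; Initial Increase for All Forests}]\label{mainthm}
Let $0<\kappa<3/11$. There is a constant $s_{0}$, depending only on $\kappa$, such that every forest $F$ on $n$ vertices satisfies
$$x_{k-1}(F)<x_{k}(F),\qquad\forall\,1\leq k\leq\kappa n-s_{0}.$$
\end{theorem}

Since $.26543<3/11$, no large tree violates \eqref{goal}. The constant $3/11$ cannot be raised beyond $(5-\sqrt{5})/10=.2763\ldots$ (Remark \ref{pathrk}). In particular, the constant $.280$ of \cite{basit21} is not valid for all trees, and we do not recover it.

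The proof has two steps.
\begin{itemize}
\item[(1)] Deleting two suitable vertices splits $x_{k}(F)$ into three counts on smaller forests, and the first of these forests can be compared with each of the other two (Lemma \ref{dellemma}).
\item[(2)] We bound $x_{k}(F)/x_{k-1}(F)$ from below by a bounded increasing function of $\kappa n-k$. In the induction, the first smaller forest causes a loss, and the comparisons in (1) show that the other two make up for it (Lemma \ref{ratiolemma}).
\end{itemize}

\subsection{Related Results}

The closest earlier argument is the proof of Theorem \ref{quarterthm} in \cite[Proposition 2.3(a)]{li26}, which establishes $(k+1)x_{k+1}\geq(n-3k)x_{k}$ by induction, removing one leaf at a time. We also induct on a ratio bound. We get past $n/4$ by removing a second vertex and by changing the form of the bound. The vertex deletion recurrence is classical \cite{gutman83}, as is the device of working at the end of a longest path. The exponential function in Section \ref{secratio} is modelled on the usual gambler's ruin estimate for a random walk with positive drift.

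Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{andri18} proved that the path minimizes the \emph{average} size of an independent set among trees of a given order. Together with the variance and log-concavity estimates of \cite{fang26}, this offers another route to \eqref{goal} for large trees, with the constant of the path. That route passes through a central limit theorem and Fourier inversion. No result quoted in this introduction is used below.

\subsection{Notation}

\begin{itemize}
\item $|G|$ is the number of vertices of $G$. The graph with no vertices counts as a forest.
\item $N[v]$ consists of the vertex $v$ and its neighbors.
\item $G-S$ is the graph left when the vertices in $S$ are deleted from $G$.
\end{itemize}

\section{Deleting Two Vertices}\label{secdel}

\begin{lemma}[\embolden{Deletion Lemma}]\label{dellemma}
Let $F$ be a forest on $n\geq2$ vertices. There are forests $A,B,C$, each with fewer than $n$ vertices, such that $|A|,|B|\geq n-2$, $|C|\geq n-3$, and for every integer $j$,
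\begin{itemize}
\item[(i)] $x_{j}(F)=x_{j}(A)+x_{j-1}(B)+x_{j-1}(C)$,
\item[(ii)] $x_{j}(A)\leq x_{j}(C)+x_{j-1}(C)$,
\item[(iii)] $x_{j}(A)\leq x_{j}(B)$.
\end{itemize}
\end{lemma}
\begin{proof}
We choose two distinct vertices $v,w$. If $F$ has no edges, any two will do. Otherwise, let $v$ be an endpoint of a longest path in $F$. Then $v$ is a leaf; call its neighbor $u$. If $u$ has degree at most $2$, take $w\colonequals u$. If $u$ has degree at least $3$, let $w$ be a neighbor of $u$ off the path. This $w$ is a leaf, since otherwise there would be a longer path.

In every case $v$ has at most one neighbor, and $w$ has at most one neighbor other than $v$. So the forests
$$A\colonequals F-\{v,w\},\qquad B\colonequals F-N[v],\qquad C\colonequals F-(\{v\}\cup N[w])$$
have the stated sizes. The three terms in (i) count the independent $j$-sets that contain neither $v$ nor $w$, those that contain $v$, and those that contain $w$ but not $v$. Item (ii) holds because $C$ is obtained from $A$ by deleting at most one vertex.

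If $F$ has no edges or if $w=u$, then $A$ is an induced subgraph of $B$, which gives (iii). In the remaining case, $B$ consists of $C$ and the isolated vertex $w$. Then $x_{j}(B)=x_{j}(C)+x_{j-1}(C)$, and (iii) follows from (ii).
\end{proof}

\section{A Ratio Bound}\label{secratio}

Fix $0<\kappa<3/11$. The condition $\kappa<3/11$ says exactly that $2\kappa<(1-2\kappa)+(1-3\kappa)/2$. By continuity, we can fix $L>1$ with
$$2\kappa<\frac{1-2\kappa}{L}+\frac{1-3\kappa}{1+L}.$$
We can then fix $h>0$ so small that
\begin{equation}\label{hdef}
e^{2\kappa h}-1\leq\frac{1-e^{-(1-2\kappa)h}}{L}+\frac{1-e^{-(1-3\kappa)h}}{1+L},
\end{equation}
since both sides vanish at $h=0$ and the right side has the larger derivative there. Define
$$r(s)\colonequals L(1-e^{-hs}),\qquad\forall\,s\in\mathbb{R}.$$
The function $r$ is strictly increasing, $r(0)=0$, and $r(s)\to L$ as $s\to\infty$. Multiplying \eqref{hdef} by $Le^{-hs}$ gives
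\begin{equation}\label{rineq}
r(s)-r(s-2\kappa)\leq\frac{r(s+1-2\kappa)-r(s)}{L}+\frac{r(s+1-3\kappa)-r(s)}{1+L},\qquad\forall\,s\in\mathbb{R}.
\end{equation}

\begin{lemma}[\embolden{Ratio Bound}]\label{ratiolemma}
For every forest $F$ on $n\geq0$ vertices and every integer $k\geq0$,
$$x_{k}(F)\geq r(\kappa n-k)\,x_{k-1}(F).$$
\end{lemma}
\begin{proof}
We induct on $n$, for all $k$ at once. Put $s\colonequals\kappa n-k$ and $\rho\colonequals r(s)$. If $k=0$ or $s\leq0$, the right side is at most $0$ and there is nothing to prove. This covers all $n\leq3$. So assume that $k\geq1$ and $s>0$.

Take $A,B,C$ from Lemma \ref{dellemma}, and write $a_{j},b_{j},c_{j}$ for $x_{j}(A),x_{j}(B),x_{j}(C)$. Set
$$\rho_{A}\colonequals r(s-2\kappa),\qquad\rho_{B}\colonequals r(s+1-2\kappa),\qquad\rho_{C}\colonequals r(s+1-3\kappa).$$
As $s>0$ and $3\kappa<1$, we have $0<\rho<\rho_{C}<\rho_{B}<L$. Since $r$ is increasing, the inductive hypothesis and the lower bounds on $|A|,|B|,|C|$ give
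$$a_{k}\geq\rho_{A}a_{k-1},\qquad b_{k-1}\geq\rho_{B}b_{k-2},\qquad c_{k-1}\geq\rho_{C}c_{k-2}.$$
The last of these is equivalent to $c_{k-2}\leq(c_{k-1}+c_{k-2})/(1+\rho_{C})$. Using items (iii) and (ii) of Lemma \ref{dellemma} with $j=k-1$, we obtain
\begin{align*}
a_{k}-\rho a_{k-1}&\geq-(\rho-\rho_{A})\,a_{k-1},\\
b_{k-1}-\rho b_{k-2}&\geq\Big(1-\frac{\rho}{\rho_{B}}\Big)b_{k-1}
\stackrel{\mathrm{(iii)}}{\geq}\frac{\rho_{B}-\rho}{L}\,a_{k-1},\\
c_{k-1}-\rho c_{k-2}&\geq\Big(1-\frac{1+\rho}{1+\rho_{C}}\Big)(c_{k-1}+c_{k-2})
\stackrel{\mathrm{(ii)}}{\geq}\frac{\rho_{C}-\rho}{1+L}\,a_{k-1}.
\end{align*}
By (i), the left sides add up to $x_{k}(F)-\rho x_{k-1}(F)$. By \eqref{rineq}, the sum of the right sides is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $L>1$, there is $s_{0}$ with $r(s_{0})>1$. For $1\leq k\leq\kappa n-s_{0}$, Lemma \ref{ratiolemma} gives $x_{k}(F)\geq r(s_{0})x_{k-1}(F)$. Starting from $x_{0}(F)=1$, these terms are therefore positive and strictly increasing.
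\end{proof}

\section{Random Trees}\label{secrandom}

\begin{proof}[Proof of Theorem \ref{randomthm}]
Apply Theorem \ref{mainthm} with $\kappa=.27$, and choose $n_{0}$ such that $(.26543)n\leq(.27)n-s_{0}$ for all $n\geq n_{0}$. For these $n$ every tree satisfies \eqref{goal}, so the probability in question is $1$.

The finitely many $2\leq n<n_{0}$ only affect the value of $c$, provided that for each of them some tree satisfies \eqref{goal}. The star does. It has $x_{1}=n>1$ and $x_{k}=\binom{n-1}{k}$ for $k\geq2$. If $m\colonequals\lfloor(.26543)n\rfloor$ is at least $2$, then $n\geq8$ and $m\leq(n-1)/2$, so $n<\binom{n-1}{2}<\cdots<\binom{n-1}{m}$. Hence \eqref{goal} has probability at least $n^{2-n}$, and we take $c>0$ small enough that $1-e^{-cn}\leq n^{2-n}$ for all $2\leq n<n_{0}$.
\end{proof}

\begin{remark}[\embolden{Explicit Constants}]
The proof needs no numerical values, but they are easy to supply. For $\kappa=4/15$, take $L=1.02$ and $e^{-h/15}=.995$. The left side of \eqref{hdef} is then below $.0410$, the right side is above $.0411$, and $r(53)>1$. So Theorem \ref{mainthm} holds with $\kappa=4/15$ and $s_{0}=53$.
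\end{remark}

\begin{remark}[\embolden{The Path}]\label{pathrk}
The path $P_{n}$ on $n$ vertices has $x_{k}(P_{n})=\binom{n-k+1}{k}$. If $k/n\to\alpha\in(0,1/2)$, then
$$\frac{x_{k}(P_{n})}{x_{k-1}(P_{n})}=\frac{(n-2k+3)(n-2k+2)}{k(n-k+2)}\longrightarrow\frac{(1-2\alpha)^{2}}{\alpha(1-\alpha)}.$$
This limit is less than $1$ when $\alpha>(5-\sqrt{5})/10$. So the constant $3/11$ in Theorem \ref{mainthm} is within $.004$ of the best possible one.
\end{remark}

\end{document}
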